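\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{goal}{Goal}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Dyn}[1]{\ensuremath{\textsc{Dyn#1}}}
\newcommand{\DynCQ}{\Dyn{CQ}}
\newcommand{\DynCQn}{\ensuremath{\textsc{DynCQ}^{\neg}}}
\newcommand{\DynFO}{\Dyn{FO}}
\newcommand{\DynS}[1]{\ensuremath{\textsc{Dyn}\Sigma_{#1}}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\Mem}{\mathrm{Mem}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\team}{\mathrm{team}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Meet}{\textsc{Meet}}

\title{Negation and Quantifier Alternation in Dynamic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

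\begin{document}
\maketitle

\begin{abstract}
Zeume and Schwentick reduced the variants of dynamic conjunctive queries to
five fragments. They asked whether the upper three, \DynCQ, \DynCQn\ and
\DynFO, differ, and whether quantifier alternation yields a strict hierarchy.
We prove
\[
\DynCQ\subsetneq\DynCQn=\DynS1\subsetneq\DynS2\subsetneq\dots\subsetneq\DynFO
\]
for programs with invariant initialization. Neither the arity of the auxiliary
relations nor the complexity of the initialization is bounded, and the result
survives the addition of arbitrary built-in relations. For first-order
initialization on ordered domains the answer is different:
$\Dyn{QF}\subsetneq\DynCQ\subsetneq\DynCQn=\DynFO$.

For arbitrary initialization we obtain the strict hierarchy only
conditionally: it holds unless polynomial-size circuits of linear depth can be
sped up by every constant factor. In that setting we show unconditionally that
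$\DynCQ=\DynCQn$ implies $\DynCQ=\DynFO$, and that $\Delta$-semantics and
absolute semantics agree for every quantifier prefix.
\end{abstract}

\section{Introduction}

A dynamic program keeps the result of a query up to date while tuples are
inserted into and deleted from a database. It stores auxiliary relations and
redefines them by logical formulas after each modification. First-order update
formulas give the class \DynFO\ of Patnaik and Immerman \cite{PI}. This class
contains directed reachability \cite{DKMSZ}, and lower bounds for it are
scarce. It is therefore natural to ask which features of first-order logic are
needed in updates.

Zeume and Schwentick \cite{ZS} showed that several are not. Unions can be
removed, existential and universal quantifiers can be exchanged, and
conjunctive queries with negated atoms suffice to maintain every first-order
query. Their classification is
\[
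\Dyn{PropCQ}\subsetneq\Dyn{Prop}\subsetneq\Dyn{QF}\subseteq\DynCQ
\subseteq\DynCQn=\DynS1\subseteq\DynS2\subseteq\dots\subseteq\DynFO .
\]
It contains no separation between two classes whose update formulas have
quantifiers.

\begin{goal}
Decide whether negation and quantifier alternation add power to update formulas.
\end{goal}

They also studied $\Delta$-semantics, in which formulas describe the tuples to
be added and removed. They left open how it compares with the usual semantics
when quantifiers alternate, and where its weakest fragment lies.

\begin{goal}
Complete the comparison of the two semantics.
\end{goal}

\paragraph{Contributions.}
The answer to the first goal depends on how the auxiliary relations are
initialized. We consider three conventions, all of which appear in \cite{ZS}.
\begin{itemize}
\item For \emph{invariant} initialization, negation adds power, and so does
each further quantifier block (Theorem~\ref{thm:main}). This is our main
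result. The separating programs need only a least-fixed-point initialization.
The lower bounds hold for the much larger class of \emph{tame}
initializations, which combine arbitrary invariant data with arbitrary
built-in relations by first-order formulas.
\item For \emph{first-order} initialization on ordered domains,
$\Dyn{QF}\subsetneq\DynCQ\subsetneq\DynCQn=\DynFO$ (Theorem~\ref{thm:fo}).
In particular, negation is needed there to maintain all first-order queries.
\item For \emph{arbitrary} initialization, $\DynCQ=\DynCQn$ would collapse all
of \DynFO\ to \DynCQ\ (Theorem~\ref{thm:collapse}). The equality of any two
levels of the hierarchy would give a linear speed-up theorem for circuit depth
(Theorem~\ref{thm:cond}).
\end{itemize}
For the second goal we show, with arbitrary initialization, that the two
semantics agree for every quantifier prefix and that
$\Delta\text{-}\Dyn{PropCQ}=\Dyn{Prop}$ (Theorem~\ref{thm:delta}).

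\paragraph{Choice of setting.}
As in \cite{ZS}, the domain is fixed, a modification concerns one tuple, and
programs start from an arbitrary database. The default in \cite{ZS} is
arbitrary initialization. \emph{We do not separate the classes unconditionally
in that setting}, nor in the setting where the initial database is always
empty. Section~\ref{sec:disc} describes the obstacle.

\paragraph{Related work.}
Gr\"adel and Siebertz \cite{GS} studied programs that start from arbitrary
unordered structures. Zeume and Schwentick \cite{ZSreach} used invariant
initialization to prove lower bounds for quantifier-free programs. The closest
results on quantifier structure are due to Barloy, Tschirbs, Vortmeier and
Zeume \cite{BTVZ}. For \emph{unary} auxiliary relations, they show that
$\Sigma_2$-updates maintain all regular languages, and they characterize the
regular languages maintained by positive existential updates. We know of no
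earlier separation among the classes from \DynCQ\ upwards without a bound on
the arity.

Our proofs borrow several ideas. The hard databases of Section~\ref{sec:tame}
combine parity gadgets in the style of Cai, F\"urer and Immerman \cite{CFI}
with replicated secret sharing \cite{ISN}. Section~\ref{sec:fo} adapts
Rossman's sensitivity argument for planted subgraphs \cite{Ros}. Gaining time
by padding goes back to \cite{PI}, and spreading a computation over many
modifications is developed in \cite{DMSVZ}.

\paragraph{Outline.}
Section~\ref{sec:setting} fixes the setting. Sections~\ref{sec:tame},
\ref{sec:fo} and \ref{sec:arb} treat the three kinds of initialization, and
Section~\ref{sec:delta} treats $\Delta$-semantics. We close with the remaining
open problem in Section~\ref{sec:disc}.

\section{Dynamic setting}\label{sec:setting}

We follow \cite{ZS}, whose results we cite by their numbers in the arXiv
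version. Domains are finite and, to avoid a degenerate case, have at least two
elements. Queries are closed under isomorphisms.

A \emph{modification} $\delta(\vec u)$ inserts a tuple $\vec u$ into an input
relation or deletes it; we call $\delta$ its \emph{type}. A \emph{state}
consists of an input database and auxiliary relations over the same domain. An
\emph{update program} has a formula $\phi^R_\delta(\vec u;\vec x)$ for each
auxiliary symbol $R$ and each type $\delta$. Evaluated in the state before
$\delta(\vec u)$, it defines the new content of $R$. We regard input relations
as updated by the obvious quantifier-free formulas. A \emph{dynamic program}
adds an initialization mapping, which assigns auxiliary relations to each
initial database, and a query symbol $Q$. It \emph{maintains} a query $\Q$ if
$Q$ holds the result of $\Q$ in every reachable state, including the initial
ones.

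A $\Sigma_i$-formula is a prenex formula with $i$ alternating, possibly empty,
quantifier blocks, the first of them existential. A CQ is an existentially
quantified conjunction of atoms, a CQ$^\neg$ may also contain negated atoms,
and a UCQ is a disjunction of CQs. The classes \DynS{i}, \DynCQ, \DynCQn\ and
\DynFO\ consist of the queries maintainable with such update formulas. In
\Dyn{Prop} the updates are quantifier-free, and in \Dyn{PropCQ} they are
conjunctions of atoms. \Dyn{QF} extends \Dyn{Prop} by auxiliary functions,
which are updated by terms with case distinctions.

\emph{Built-in relations} are finitely many relations that depend only on the
domain. They need not be computable.

\begin{definition}[Initializations]
An initialization mapping $I$ is
\begin{itemize}
\item \emph{invariant} if $I(\pi(\D))=\pi(I(\D))$ for all databases $\D$ and
all permutations $\pi$ of the domain;
\item \emph{first-order over $\mathcal B$} if $I(\D)$ is defined by fixed
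first-order formulas from $\D$ and the built-in relations $\mathcal B$;
\item \emph{tame} if $I(\D)$ is defined by fixed first-order formulas from
$\D$, some built-in relations, and $J(\D)$ for some invariant mapping $J$.
\end{itemize}
\end{definition}

Mappings defined without built-in relations in least fixed-point logic (LFP),
or in any other logic, are invariant. Invariant and first-order mappings are
tame.

Circuits have AND and OR gates of unbounded fan-in and literals as inputs. We
use two standard consequences of the switching lemma \cite{Has,Bea}.

\begin{fact}\label{fact:parity}
For fixed $d\ge2$, circuits of depth $d$ for the parity of $N$ bits have size
$2^{\Omega(N^{1/(d-1)})}$.
\end{fact}

\begin{fact}\label{fact:switch}
For all $c,d,\varepsilon>0$ there is a constant $C$ such that the following
holds for large $n$. Let $f$ have a circuit of depth $d$ and size at most
$n^c$, and let $q\le n^{-\varepsilon}$. Independently leave each variable free
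with probability $q$, and otherwise set it to a uniformly random bit. With
probability at least $1-n^{-c}$, the restricted function depends on at most
$C$ variables.
\end{fact}

\section{The dynamic alternation hierarchy}\label{sec:tame}

In this section we prove the main result.

\begin{theorem}\label{thm:main}
For LFP-definable, for invariant and for tame initialization,
\[
\DynCQ\subsetneq\DynCQn=\DynS1\subsetneq\DynS2\subsetneq\DynS3
\subsetneq\dots\subsetneq\DynFO .
\]
More precisely, for every $i\ge1$ there is a Boolean query $\Q_i$ such that
\begin{itemize}
\item[(a)] $\Q_i$ is maintained by a $\Sigma_i$-program with LFP-definable
initialization;
\item[(b)] with tame initialization, no UCQ-program maintains $\Q_1$, and for
$i\ge2$ no $\Sigma_{i-1}$-program maintains $\Q_i$.
\end{itemize}
\end{theorem}

The idea is to view the number of quantifier blocks as a speed. A
$\Sigma_i$-program can evaluate $i$ layers of a circuit per modification. The
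query $\Q_i$ asks for the value of a circuit, but only in databases which
guarantee that this speed has been sufficient. For the lower bound we hide a
parity computation from the initialization by symmetry. A short sequence of
modifications then breaks the symmetry, and a slower program cannot finish the
computation in time.

We first collect three general tools, and then prove (a) and (b).

\subsection{Normal forms}

Substituting $\Sigma_a$-formulas for the atoms of a $\Sigma_b$-formula, where
$b\ge1$, gives a $\Sigma_{a+b}$-formula up to equivalence. Indeed, a Boolean
combination of $\Sigma_a$-formulas can be written with $a+1$ blocks starting
with either quantifier, so its first block merges with the last outer block.

\begin{lemma}\label{lem:unroll}
Fix a sequence of $k\ge1$ modification types. In a $\Sigma_i$-program, each
relation after $k$ modifications of these types is defined in the state before
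them by a $\Sigma_{ik}$-formula, with the modified tuples as parameters. In a
UCQ-program it is defined by a $\Sigma_1$-formula in which only equalities are
negated.
\end{lemma}
\begin{proof}
Substitute the update formulas into each other. In a UCQ-program, negations
arise only from the formulas $R(\vec x)\wedge\vec x\ne\vec u$ for deletions
from input relations.
\end{proof}

The next lemma says that a first-order computation which does not feed back
into the state is free. It extends the squirrel technique of
\cite[Lemmas 3.5 and 5.3]{ZS}. For a quantifier prefix $\rho$, a
\emph{$\rho$-program} is one whose update formulas have prefix $\rho$. Vacuous
quantifiers are allowed.

\begin{lemma}\label{lem:post}
Suppose that a first-order formula $\psi$ defines $\Q$ in all reachable states
of a $\rho$-program. If $\rho$ contains $\exists$, or if $\psi$ is
quantifier-free, then $\Q$ is maintained by a $\rho$-program whose initial
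state is first-order definable from the original one.
\end{lemma}
\begin{proof}
Using vacuous quantifiers, write $\psi$ as $\psi_k$, where $\psi_0$ is
quantifier-free and $\psi_{j+1}=\exists x_j\neg\psi_j$. Take $k=0$ if $\psi$
is quantifier-free.

For each input or auxiliary symbol $R$ and all types
$\delta_1,\dots,\delta_{k+1}$, let
$R_{\delta_1\dots\delta_{k+1}}(\vec u_1,\dots,\vec u_{k+1},\cdot)$ store the
content that $R$ would have after
$\delta_1(\vec u_1)\dots\delta_{k+1}(\vec u_{k+1})$. Upon a modification
$\delta_0(\vec u_0)$ it is updated by $\phi^R_{\delta_{k+1}}(\vec u_{k+1};\cdot)$,
with each atom $S(\vec z)$ replaced by
$S_{\delta_0\dots\delta_k}(\vec u_0,\dots,\vec u_k,\vec z)$. This preserves
the prefix.

In the same way, for each sequence $\alpha$ of $k-j$ types, let $T^j_\alpha$
store the result of $\psi_j$ after modifications of types $\alpha$. The
relation $T^0_\alpha$ is updated by $\psi_0$ with the replacement above. The
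relation $T^{j+1}_\alpha$ is updated by $\exists x_j\neg T^j_{\delta_0\alpha}$.
The query symbol is $T^k$. All new relations are first-order definable in the
original state.
\end{proof}

Unions are removed in \cite[Lemma 3.8]{ZS} with the help of a distinguished
element. The following variant preserves invariance.

\begin{lemma}\label{lem:union}
Every $\Sigma_1$-program has an equivalent CQ$^\neg$-program, and every
UCQ-program has an equivalent CQ-program. The new initial state is first-order
definable from the old one.
\end{lemma}
\begin{proof}
First store $\ne$ in a relation that never changes. For each symbol $R$,
including the input symbols and equality, add the relations
\[
R^\vee(v,w,\vec z)\equiv v\ne w\vee R(\vec z),\qquad
R^\wedge(v,w,\vec z)\equiv v=w\wedge R(\vec z).
\]
Their update formulas arise from that of $R$ and belong to the same class. Now
replace every update formula $\exists\vec y\,(C_1\vee\dots\vee C_k)$, where the
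$C_l$ are conjunctions of literals, by
\[
\exists\vec y\,\exists v_1w_1\dots v_kw_k\,
\bigl(T_k(v_1,w_1,\dots,v_k,w_k)\wedge C_1'\wedge\dots\wedge C_k'\bigr).
\]
The constant relation $T_k$ says that $v_l=w_l$ for some $l$. The conjunction
$C'_l$ has $R^\vee(v_l,w_l,\vec z)$ in place of a literal $R(\vec z)$, and
$\neg R^\wedge(v_l,w_l,\vec z)$ in place of a literal $\neg R(\vec z)$. It is
equivalent to $C_l$ if $v_l=w_l$, and it is true otherwise. As the domain has
at least two elements, the new formula is equivalent to the old one.
\end{proof}

Thus $\DynCQn=\DynS1$ for all kinds of initialization considered here, and the
chain in Theorem~\ref{thm:main} follows from (a) and (b).

\subsection{The separating queries}

The input schema has ternary symbols $E,V$, binary symbols $\Mem,\Lev$, and
unary symbols $U,O$. Every element $p$ describes a directed graph $G_p$ on the
domain, with edge relation $E(p,\cdot,\cdot)$, and two sets
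\begin{align*}
B_p&=\{g\mid\exists z\,(V(p,g,z)\wedge U(z))\},\\
\dep(p)&=\{p\}\cup\{z\mid\exists g\,V(p,g,z)\}.
\end{align*}
We read $G_p$ as a circuit of NOR gates in which the gates of $B_p$ are forced
to be false. Accordingly, let
\[
F_p(X)=B_p\cup\{g\mid g\text{ has a successor in }G_p\text{ outside }X\}.
\]
Suppose that $G_p$ is acyclic and that its longest path has $\lambda$ edges.
By induction from the sinks, $F_p$ has a unique fixed point, and $\lambda+1$
applications of $F_p$ reach it from any set. The elements of this fixed point
are the \emph{false} gates; the other elements are \emph{true}.

Let $\team(s)=\{p\mid\Mem(s,p)\}$. An \emph{evaluator} is a member of some
team.

\begin{definition}
A database is \emph{$i$-certified} if it satisfies the following first-order
conditions.
\begin{itemize}
\item[(C1)] All evaluators $p$ have the same graph $G_p=G$ and the same set
$B_p=B$.
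\item[(C2)] For every $g$ there is an $s$ with $\Lev(s,g)$. Whenever
$\Lev(s,g)$ holds, $\team(s)$ is nonempty.
\item[(C3)] If $\Lev(s,g)$ holds and $G$ has a walk with $i$ edges from $g$ to
$g'$, then for every $z$ there is an $s'$ such that $\Lev(s',g')$,
$\team(s')\subseteq\team(s)$, and $z\notin\dep(p)$ for all $p\in\team(s')$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:avoid}
Suppose that in an $i$-certified database $G$ has a walk with $i\ell$ edges.
Then every set of at most $\ell$ elements is disjoint from $\dep(p)$ for some
evaluator $p$. In particular, $G$ is acyclic.
\end{lemma}
\begin{proof}
Apply (C2) to the first vertex of the walk, and then (C3) once for each
element of the set. Any member of the last team is as required. A cycle would
allow us to take the whole domain as the set, contradicting $p\in\dep(p)$.
\end{proof}

The query $\Q_i$ holds if the database is $i$-certified and some element of
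$O$ is true with respect to $G$ and $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The program has one binary auxiliary relation, viewed as a family of sets
$X_p$. Upon every modification it replaces $X_p$ by $F_p^i(X_p)$. As $F_p$ is
$\Sigma_1$-definable, this is a $\Sigma_i$-update.

Initially, $X_p$ is the set of gates derived to be false by the following
rules. A gate is false if it is in $B_p$ or has a true successor. It is true
if it is not in $B_p$ and all its successors are false. This is a simultaneous
least fixed point, and for acyclic $G_p$ it yields the fixed point of $F_p$.

Suppose that the database after $t$ modifications is $i$-certified. We claim
that $F_p^i(X_p)$ is the fixed point of $F_p$ for some evaluator $p$. Let
$\lambda$ be the length of a longest path in $G$, and let
$\ell=\lfloor\lambda/i\rfloor$. By Lemma~\ref{lem:avoid} there is an evaluator
$p$ such that $\dep(p)$ contains the first component of none of the last
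$\min(t,\ell)$ modified tuples. These modifications changed neither
$E(p,\cdot,\cdot)$, nor $V(p,\cdot,\cdot)$, nor $U\cap\dep(p)$. Hence they did
not change $F_p$. If $t\le\ell$, then $X_p$ has been the fixed point from the
start. Otherwise $F_p^i(X_p)$ results from some set by $i(\ell+1)\ge\lambda+1$
applications of the current $F_p$. This proves the claim.

All evaluators have the same unique fixed point. So $\Q_i$ holds if and only
if the database is $i$-certified and, for some evaluator $p$, the set
$F_p^i(X_p)$ is a fixed point of $F_p$ that misses an element of $O$. This is
a first-order property of the state, and Lemma~\ref{lem:post} applies.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that such a program maintains $\Q_i$. Let its initialization be
defined by $\Sigma_d$-formulas from the database, built-in relations and an
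invariant mapping $J$. Let $r\ge3$ bound the arities of the relations produced
by $J$. Put
\[
K=i(r+1)+d+3,\qquad h=i(K-r-1)=(i-1)K+d+3 .
\]
These are constants, while $M$ will tend to infinity. We construct databases
$\D_\tau$ that encode vectors $\tau$ of $M^h$ bits. After $K$ fixed insertions
the query result will be the parity of $\tau$. On the other hand, each fact of
$J(\D_\tau)$ will depend on at most $r$ bits of $\tau$.

\medskip\noindent\emph{A linear map.}
Take the complete $M$-ary tree of height $h$, and let $Y$ be its set of
leaves. For a node $v$ and $\beta\in\F_2^Y$, let $\sigma_v(\beta)$ be the sum
of the $\beta_y$ over the leaves $y$ of the subtree at $v$. For a set $Z$ of
nodes, let $Z^+$ consist of $Z$, all children of nodes in $Z$, and the root.
Let $m=(r+1)M$. For large $M$ there is a linear map $\Phi:\F_2^m\to\F_2^Y$
with the following property.
\begin{itemize}
\item[$(*)$] For every set $Z$ of at most $r$ nodes and every
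$\gamma\in\F_2^Y$ there is a $\xi\in\F_2^m$ with
$\sigma_v(\Phi\xi)=\sigma_v(\gamma)$ for all $v\in Z^+$.
\end{itemize}
Indeed, $(*)$ fails for $Z$ only if some nonzero functional in the span of
$\{\sigma_v\mid v\in Z^+\}$ vanishes on the image of $\Phi$. For a uniformly
random $\Phi$ this has probability at most $2^{r(M+1)+1-m}=2^{r+1-M}$, and
there are only polynomially many sets $Z$.

\medskip\noindent\emph{The databases.}
Let $\mathcal S$ be the family of $r$-element subsets of
$[K]=\{1,\dots,K\}$. The domain is the disjoint union of the following sets:
\begin{itemize}
\item \emph{inner gates} $(v,a)$, where $v$ is an inner node and $a$ has one
bit $a_c$ for each child $c$ of $v$;
\item \emph{leaf gates} $(y,a)$, where $y\in Y$ and $a$ has one bit $a_S$ for
each $S\in\mathcal S$;
\item \emph{marks} $(j,x)$, where $j\in[K]$ and $x$ has one vector
$x_S\in\F_2^m$ for each $S\in\mathcal S$ with $j\notin S$;
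\item the sets $s\subseteq[K]$ with $|s|>r$.
\end{itemize}
It has $n=2^{O(M)}$ elements. The \emph{height} of a gate is that of its node,
and all other elements have height $0$.

Let $\tau\in\F_2^Y$. The \emph{$\tau$-value} of an inner gate $(v,a)$ is
$\sum_ca_c$, and that of a leaf gate $(y,a)$ is $\tau_y+\sum_Sa_S$. The
database $\D_\tau$ consists of the following facts, where $p$ ranges over the
$(r+1)$-element subsets of $[K]$:
\begin{itemize}
\item $E(p,(v,a),(c,a'))$ if $c$ is a child of $v$ and $a_c$ differs from the
$\tau$-value of $(c,a')$;
\item $V(p,(y,a),(j,x))$ if $j\in p$ and $a_S\ne(\Phi x_S)_y$ for some
$S\in\mathcal S$ with $j\notin S$;
\item $\Mem(s,p)$ if $p\subseteq s$;
\item $\Lev(s,g)$ if $g$ has height at most $i(|s|-r-1)$;
\item $O(g)$ if $g$ is a gate of value $1$ at the root.
\end{itemize}
The relation $U$ is empty. Let $\alpha$ be the sequence that inserts the $K$
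marks $(1,0),\dots,(K,0)$ into $U$.

\begin{claim}\label{cl:par}
$\Q_i$ holds in $\alpha(\D_\tau)$ if and only if $\sum_y\tau_y=1$.
\end{claim}

The evaluators are the sets $p$ of size $r+1$, and they have the same graph.
For every such $p$ and every $S\in\mathcal S$ there is a $j\in p\setminus S$.
Hence $B_p$ consists of the leaf gates $(y,a)$ with $a\ne0$, and (C1) holds.
Condition (C2) holds because $\Lev([K],g)$ is true for all $g$ and every set
$s$ contains an evaluator.

In (C3), the walk forces $|s|\ge r+2$, and the height of $g'$ is smaller by
$i$ than that of $g$. So $\Lev(s\setminus\{j\},g')$ holds for every $j\in s$.
If $z$ is a mark $(j,x)$ with $j\in s$, remove this $j$. If $z$ is an
evaluator contained in $s$, remove some $j\in z$. Otherwise remove any $j$.
In each case $z\notin\dep(p)$ for all evaluators $p\subseteq s\setminus\{j\}$.
Thus the database is $i$-certified.

By induction on the height, every node $v$ has exactly one true gate, and its
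$\tau$-value is $\sigma_v(\tau)$. At a leaf $y$ this gate is $(y,0)$. An inner
gate $(v,a)$ has no true successor exactly if $a_c=\sigma_c(\tau)$ for all
children $c$. The claim follows by considering the root.

\begin{claim}\label{cl:loc}
Let $\vec e$ be a tuple of at most $r$ elements, and let $Z$ be the set of
nodes of the gates in $\vec e$. If $\tau$ and $\tau'$ agree on $Z\cap Y$, then
some isomorphism from $\D_\tau$ to $\D_{\tau'}$ fixes every entry of $\vec e$.
\end{claim}

Choose $S\in\mathcal S$ such that $j\in S$ for all marks $(j,x)$ in $\vec e$.
By $(*)$ there is a $\xi$ such that $\beta=\tau+\tau'+\Phi\xi$ satisfies
$\sigma_v(\beta)=0$ for all $v\in Z^+$. Define a permutation $\pi$ of the
domain as follows:
\begin{itemize}
\item in an inner gate $(v,a)$, add $\sigma_c(\beta)$ to each $a_c$;
\item in a leaf gate $(y,a)$, add $(\Phi\xi)_y$ to $a_S$;
\item in a mark $(j,x)$ with $j\notin S$, add $\xi$ to $x_S$.
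\end{itemize}
All other elements are fixed.

For every gate $g$ at a node $c$, the $\tau'$-value of $\pi(g)$ is the
$\tau$-value of $g$ plus $\sigma_c(\beta)$. The bit $a_c$ in the gates of the
parent changes by the same amount, so $\pi$ respects $E$. It respects $O$
because the root is in $Z^+$. It respects $V$ because for $j\notin S$ both
$a_S$ and $(\Phi x_S)_y$ change by $(\Phi\xi)_y$, while for $j\in S$ the bit
$a_S$ is not inspected. It also respects $\Mem$, $\Lev$ and $U$, so it is an
isomorphism.

The marks in $\vec e$ are fixed by the choice of $S$, and the inner gates in
$\vec e$ by the choice of $\xi$. For a leaf $y\in Z$ we have
$(\Phi\xi)_y=\beta_y+\tau_y+\tau'_y=0$, so the leaf gates in $\vec e$ are
fixed too. This proves the claim.

\medskip\noindent\emph{A circuit for parity.}
By Claim~\ref{cl:loc} and the invariance of $J$, the membership of a fixed
tuple in a relation of $\D_\tau$ or $J(\D_\tau)$ depends on at most $r$ bits
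of $\tau$. The built-in relations do not depend on $\tau$.

By Lemma~\ref{lem:unroll}, the query bit after $\alpha$ is defined in the
initial state by a formula with at most $(i-1)K+1$ blocks. Substituting the
initialization formulas gives a formula with at most $(i-1)K+1+d=h-2$ blocks
over $\D_\tau$, $J(\D_\tau)$ and the built-in relations. This formula does not
depend on $M$. Under each assignment, its quantifier-free part is a function
of $O(1)$ bits of $\tau$, and so has a circuit of depth $2$ and constant size.
Each quantifier block becomes one further layer of gates.

By Claim~\ref{cl:par} we obtain a circuit of depth $h$ and size
$n^{O(1)}=2^{O(M)}$ for the parity of $M^h$ bits. Fact~\ref{fact:parity}
requires size $2^{\Omega(M^{h/(h-1)})}$, a contradiction for large $M$.
\end{proof}

\section{First-order initialization}\label{sec:fo}

With first-order initialization, quantifier alternation no longer helps, but
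negation still does.

\begin{theorem}\label{thm:fo}
Let $\mathcal B$ be built-in relations that include a linear order. For
first-order initialization over $\mathcal B$,
\[
\Dyn{QF}\subsetneq\DynCQ\subsetneq\DynCQn=\DynFO .
\]
Moreover, \DynCQ\ is not closed under complement and does not contain all
first-order queries.
\end{theorem}

We use the query
$\Meet=\exists y\forall z\,(U(z)\rightarrow E(z,y))$,
which asks whether the vertices in $U$ have a common out-neighbour. A
UCQ-program for its complement would provide certificates of bounded size for
the absence of such a neighbour. We show that a common neighbour can be
planted without disturbing the certificate.

Fix an integer $K\ge1$. Let $G\subseteq[n]^2$ contain each pair independently
with probability $p=n^{-1/K}$, and let $f$ be a Boolean function of the $n^2$
edge variables. A set $H$ of variables is \emph{live} for $f$ and $G$ if $f$
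still depends on every variable in $H$ after the variables outside $H$ are
fixed according to $G$. The next lemma is a variant of Rossman's argument
\cite{Ros}.

\begin{lemma}\label{lem:live}
Let $f$ have circuits of constant depth and polynomial size. For fixed $e$,
the expected number of live sets of size $e$ is $O(n^{2e/K})$.
\end{lemma}
\begin{proof}
Leave each variable free with probability $q=n^{-2/K}$, and otherwise set it
to a bit that is $1$ with probability $p$. This restriction can be sampled in
two stages. First keep each variable with probability $q'=q+2(1-q)p$ and set
the others to $0$. Then leave each kept variable free with probability
$q/q'\le n^{-1/K}$, and set it uniformly otherwise. Apply
Fact~\ref{fact:switch} to the second stage. With probability at least
$1-n^{-2e}$ the restricted function depends on $O(1)$ variables. So the
expected number of $e$-element sets of variables on which it depends is
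$O(1)$.

A fixed set $H$ of size $e$ is entirely free with probability $q^e$. Given
this event, fill the other free variables with independent $p$-biased bits.
Outside $H$ this produces the distribution of $G$. If $H$ is now live, then
the restricted function depended on all of $H$. Hence
$\sum_Hq^e\Pr[H\text{ is live}]=O(1)$.
\end{proof}

\begin{lemma}\label{lem:meet}
No UCQ-program with first-order initialization over $\mathcal B$ maintains the
complement of \Meet.
\end{lemma}
\begin{proof}
Suppose that there is such a program. Let $r\ge2$ bound its arities, and put
$K=4(r+1)$. Start it on $E=G$ and $U=\emptyset$. The facts of the initial
state form a family $\mathcal F$ of $O(n^r)$ Boolean functions of $G$, with
circuits of constant depth and polynomial size. Insert distinct random
elements $x_1,\dots,x_K$, chosen independently of $G$, into $U$. By
Lemma~\ref{lem:unroll} the query bit is then defined in the initial state by a
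fixed existential formula. Let $t\ge1$ bound its number of atoms.

Let $G_y$ be $G$ with all edges $(x_l,y)$, $l\in[K]$, added. Call
$f\in\mathcal F$ \emph{fragile} if $f(G_y)\ne f(G)$ for at least $n/t$
elements $y$. We show that with probability $1-o(1)$ no function is fragile.

Suppose that $f(G_y)\ne f(G)$, and fix all variables other than the $K$
variables $(x_l,y)$ according to $G$. The variables on which $f$ still depends
form a live set $x_L\times\{y\}$, where $\emptyset\ne L\subseteq[K]$ and
$x_L=\{x_l\mid l\in L\}$. If $f$ is fragile, then one set $L$ occurs for
$\Omega(n)$ elements $y$. A union of live sets is live. So for each constant
$m$ there are then $\Omega(n^m)$ live sets $x_L\times W$ with $|W|=m$.

Fix $L$ and put $j=|L|$. A given $j$-element set equals $x_L$ with probability
$O(n^{-j})$. By Lemma~\ref{lem:live}, the expected number of pairs $(f,W)$
with $|W|=m$ for which $x_L\times W$ is live is $O(n^{r+2jm/K-j})$. By
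Markov's inequality, the probability that some function is fragile with this
$L$ is
\[
O\bigl(n^{r+2jm/K-j-m}\bigr).
\]
If $j\le K/4$, take $m=2r$; the exponent is at most $-j$. If $j>K/4=r+1$, take
$m=1$; the exponent is at most $r+1-j<0$. Summing over the constantly many
sets $L$ gives $o(1)$.

The $x_l$ have no common out-neighbour with probability $(1-1/n)^n\ge1/4$. For
large $n$ we can therefore fix $G$ and $x_1,\dots,x_K$ such that there is no
common out-neighbour and no fragile function. The program accepts, and a
satisfying assignment of the existential formula refers to at most $t$
functions from $\mathcal F$. As none of them is fragile, there is a $y$ such
that all of them agree on $G$ and $G_y$. So the program also accepts when
started on $G_y$, although $y$ is then a common out-neighbour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
A query in \DynFO\ is defined over $\mathcal B$ by the initialization formula
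of its query symbol. Store $\mathcal B$ in constant auxiliary relations and
apply Lemmas~\ref{lem:post} and \ref{lem:union}. This shows $\DynFO=\DynCQn$.

The proof of \cite[Theorem 3.12]{ZS} turns a \Dyn{QF}-program into a
UCQ-program that stores its relations, their complements, and the graphs of
its functions. This preserves first-order initialization, so
$\Dyn{QF}\subseteq\DynCQ$ by Lemma~\ref{lem:union}.

Next we show $\Meet\in\DynCQ$. For each $y$, keep the set
$\{z\in U\mid\neg E(z,y)\}$ in a doubly linked list, together with a flag
$\mathrm{Empty}(y)$. The initial lists, sorted by the order, are first-order
definable. A modification changes each set by at most one element, which
occurs in the modified tuple. Prepending or unlinking this element takes a
bounded number of pointer lookups, so this is a \Dyn{QF}-program. Translate it
into a UCQ-program, update the query bit by
$\exists y\,\phi^{\mathrm{Empty}}_\delta(\vec u;y)$, and remove the unions.

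The complement of \Meet\ is first-order and hence in \DynCQn, but by
Lemma~\ref{lem:meet} it is not in \DynCQ. Since \Dyn{QF} is closed under
complement and contained in \DynCQ, it follows that $\Meet\notin\Dyn{QF}$.
\end{proof}

\section{Arbitrary initialization}\label{sec:arb}

From now on initialization mappings are unrestricted. We prove a collapse
result and a conditional separation.

\begin{theorem}\label{thm:collapse}
If $\DynCQ=\DynCQn$, then $\DynCQ=\DynFO$.
\end{theorem}

For a real $a>0$, let $\AC(a)$ be the class of families
$f_N:\{0,1\}^N\to\{0,1\}$ that have polynomial-size circuits of depth at most
$aN$ for all large $N$.

\begin{theorem}\label{thm:cond}
Unless $\AC(a)=\AC(b)$ for all $a,b>0$,
\[
\DynCQ\subsetneq\DynCQn=\DynS1\subsetneq\DynS2\subsetneq\dots\subsetneq\DynFO .
\]
\end{theorem}

Both proofs encode the input redundantly, so that a relevant change takes many
modifications. The first uses repetition. The second needs an almost lossless
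encoding and uses Reed--Solomon codes.

\subsection{The collapse result}

For a query $\Q$, let $\Q^{(t)}$ be the following query on $t$ copies of its
input schema. If all copies hold the same database $\D$, the result is
$\Q(\D)$; otherwise it is empty.

\begin{lemma}\label{lem:slow}
If $\Q\in\DynFO$, then $\Q^{(t)}\in\DynS1$ for some $t$.
\end{lemma}
\begin{proof}
Let $t=3s$, with $s$ chosen below. We store a linear order and a state of a
first-order program for $\Q$, whose input database we call the \emph{shadow}.
Initially the shadow is the majority of the copies, with ties broken
arbitrarily. A fact is \emph{urgent} if at least $2s$ copies disagree with the
shadow about it.

Divide the modifications into rounds of length $s$. If some fact is urgent at
the start of a round, the least such fact is \emph{flipped} in the shadow, and
the program for $\Q$ is updated accordingly. Urgency is a quantifier-free
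condition. So the new state is defined from the old state and a snapshot of
the copies by formulas whose number of quantifiers does not depend on $s$.
Write each of them as $\psi_k$, with $\psi_0$ quantifier-free and
$\psi_{j+1}=\exists x_j\neg\psi_j$, and put $s=k+2$.

The formulas are evaluated during the round. At every modification, a relation
for $\psi_0$ is computed from the old state and the snapshot, and a relation
for $\psi_{j+1}$ from the relation for $\psi_j$. The last modification of the
round installs the result and takes a new snapshot. Nullary relations count
modulo $s$. This is a $\Sigma_1$-program, and throughout a round the state
after its flip is first-order definable. We may therefore regard flips as
happening at the starts of rounds. By Lemma~\ref{lem:post} it remains to show
that, if all copies agree at time $T$, the shadow agrees with them.

Let $T_0\le T$ be the last start of a round without a flip; time $0$ is such a
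start. Let $\ell$ be the number of later flips up to time $T$. Then
$T-T_0<(\ell+1)s$. The \emph{events} of a fact are its flips after $T_0$, with
one more event at time $T$ if the shadow is then wrong about it. We claim that
a fact with $c\ge1$ events is modified at least $cs$ times between $T_0$ and
$T$.

At time $T_0$ fewer than $2s$ copies disagree with the shadow about the fact.
Just before an event at least $2s$ do, and just after a flip at most $s$ do.
At time $T$ all $3s$ copies disagree with the value that the shadow had just
before the last event. For $c=1$ this gives more than $s$ modifications. For
$c\ge2$, each of the $c-2$ gaps between the first $c-1$ events contains at
least $s$ modifications, and at least $2s$ more follow event $c-1$. This
proves the claim.

If the shadow were wrong at time $T$, there would be at least $\ell+1$ events
in total. This contradicts $T-T_0<(\ell+1)s$.
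\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let $\Q\in\DynFO$. By Lemma~\ref{lem:slow} and the assumption, some $\Q^{(t)}$
has a CQ-program. Maintain $\Q$ by simulating each modification by $t$
modifications, one for each copy. By Lemma~\ref{lem:unroll} this is a
UCQ-program once $\ne$ is stored as a relation. Now apply
Lemma~\ref{lem:union}.
\end{proof}

\subsection{The conditional separation}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
If the chain is not strict, then some \DynS{i} equals the preceding class,
which is \DynCQ\ for $i=1$. We show that then
$\AC(b)\subseteq\AC\bigl((1-\frac1{2i})b\bigr)$ for every $b>0$. Iterating
this inclusion proves the theorem.

Let $(f_N)\in\AC(b)$. For large $N$ put $n=N^2$, fix a prime $p$ with
$n/2\le p\le n$, and let
\[
T=\lceil N/\lfloor\log_2p\rfloor\rceil,\qquad
L=\lceil(bN+\sqrt N)/i\rceil,\qquad K=L+T .
\]
Thus $K=(b/i+o(1))N$. Cut $x\in\{0,1\}^N$ into $T$ blocks and read them as the
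coefficients of a polynomial $P_x$ of degree less than $T$ over $\F_p$.

A database on a domain $D$ of size $n$ is \emph{valid} if it consists of the
ternary relation $D\times{<}$ for some linear order $<$, and the binary
relation $W=\{(j,P_x(j))\mid 0\le j<K\}$ for some $x$. Here elements are
identified with their ranks under $<$. The query $\Q_f$ holds exactly in the
valid databases with $f_N(x)=1$.

\medskip\noindent\emph{$\Q_f$ is in \DynS{i}.}
A valid database can be recovered in polylogarithmic depth from any database
that differs from it in at most $L$ tuples. The order is recovered by
majority, as $n>2L$. Call a position $j<K$ erased unless $W$ contains exactly
one pair $(j,v)$, and this pair has $v<p$. An erased position accounts for at
least one differing tuple, and a position with a wrong value for two. So the
number of erasures plus twice the number of errors is at most $L=K-T$. The
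Welch--Berlekamp algorithm \cite{WB} therefore finds $P_x$. It reduces to
linear algebra over $\F_p$, which has polynomial-size circuits of
polylogarithmic depth \cite{BGH,Mul}.

Hence there is a polynomial-size circuit of depth $bN+\log^{O(1)}N$ that maps
every database $\D$ to a valid database $\D'$ and the bit $\Q_f(\D')$. If some
valid database is within distance $L$ of $\D$, then $\D'$ is that database.
(If decoding fails, the circuit uses a default order and $x=0$.) After merging
adjacent gates of the same type and padding, we can write the circuit as
exactly $iL$ layers of NOR gates above the input literals.

The program names gates by tuples, stores the wiring in constant relations,
and stores the set of false gates. Upon each modification it re-evaluates all
gates simultaneously, $i$ times in a row. As in the proof of
Theorem~\ref{thm:main}(a), this is a $\Sigma_i$-update. Initially the gates
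carry their values on the initial database. After $t$ modifications, the
output gates carry their values on the database at time $\max(0,t-L)$, which
is within distance $L$ of the current one. So $\Q_f$ holds if and only if the
current database equals the output $\D'$ and the output bit is $1$.
Lemma~\ref{lem:post} gives $\Q_f\in\DynS{i}$.

\medskip\noindent\emph{The speed-up.}
By assumption $\Q_f$ has a program from the preceding class. Hard-wire its
initial state for a fixed order and $W=\emptyset$. Given $x$, compute the $K$
pairs $(j,P_x(j))$ in polylogarithmic depth, and simulate their insertion in
groups of at most $11$. By Lemma~\ref{lem:unroll}, one group is described by
fixed formulas with at most $11(i-1)+1$ blocks. Two more layers evaluate the
quantifier-free parts, and two more select the parameters. This yields a
polynomial-size circuit for $f_N$ of depth
\[
\lceil K/11\rceil\bigl(11(i-1)+5\bigr)+\log^{O(1)}N
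=\Bigl(1-\frac6{11i}+o(1)\Bigr)bN ,
\]
which is less than $(1-\frac1{2i})bN$ for large $N$.
\end{proof}

\section{$\Delta$-semantics}\label{sec:delta}

A \emph{$\Delta$-program} has two mutually exclusive formulas
$\phi^{R^+}_\delta$ and $\phi^{R^-}_\delta$ for each auxiliary symbol $R$ and
each type $\delta$. They define relations $R^+$ and $R^-$, and $R$ is replaced
by $(R\cup R^+)\setminus R^-$.

\begin{theorem}\label{thm:delta}
\begin{itemize}
\item[(a)] For every quantifier prefix $\rho$, programs and $\Delta$-programs
with prefix $\rho$ maintain the same queries.
\item[(b)] $\Delta\text{-}\Dyn{PropCQ}=\Dyn{Prop}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The translation into $\Delta$-programs is \cite[Lemma 4.6]{ZS}. For the
converse, we apply each $\Delta$ one step late. Represent $R$ by three
relations $R^\circ,R^+,R^-$, through the quantifier-free formula
$\theta_R=(R^\circ\vee R^+)\wedge\neg R^-$. Initially $R^\circ=R$, and the
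other two relations are empty. Update $R^\circ$ by $\theta_R$. Update $R^+$
and $R^-$ by $\phi^{R^+}_\delta$ and $\phi^{R^-}_\delta$, with every auxiliary
symbol $S$ replaced by $\theta_S$. This preserves the prefix. The query result
is defined by the quantifier-free formula $\theta_Q$, so Lemma~\ref{lem:post}
applies.

(b) The inclusion from left to right follows from (a) with the empty prefix.
Conversely, take a \Dyn{Prop}-program. As in Lemma~\ref{lem:post}, we may
assume that for each type $\delta$ it stores the relation
$Q_\delta(\vec u,\vec x)$ holding the query result after $\delta(\vec u)$, and
also the complement $\overline Q_\delta$. The construction of
\cite[Lemma 3.7]{ZS} adds further relations so that all update formulas become
conjunctions of literals.

Following \cite[Lemma 4.6]{ZS}, use two copies $R_0,R_1$ of each auxiliary
relation and a bit $e$, which is toggled by the formulas $\neg e$ and $e$. The
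copy $R_e$ holds $R$, and the other copy is empty. Tuples are added to
$R_{1-j}$ by the conjunction of the literal ``$e=j$'' with the update formula
of $R$, read in the copies with index $j$. All tuples are removed from $R_j$
by the literal ``$e=j$''.

A tuple is outside $R$ exactly if it is outside both copies, and this is a
conjunctive condition. So a new query symbol $Q'$ is maintained by
\begin{align*}
\phi^{Q'^+}_\delta&=\neg Q'(\vec x)\wedge
 \neg\overline Q_{\delta,0}(\vec u,\vec x)\wedge
 \neg\overline Q_{\delta,1}(\vec u,\vec x),\\
\phi^{Q'^-}_\delta&=Q'(\vec x)\wedge
 \neg Q_{\delta,0}(\vec u,\vec x)\wedge\neg Q_{\delta,1}(\vec u,\vec x).
\end{align*}
All formulas are conjunctions of literals, and the two formulas for each
symbol exclude each other. Finally, \cite[Lemma 4.5]{ZS} replaces the negated
atoms of a $\Delta$-program by atoms for complement relations.
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

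We have determined the relationship between \DynCQ, \DynCQn, the classes
\DynS{i} and \DynFO\ for invariant, tame and first-order initialization. We
have also completed the comparison of $\Delta$-semantics with absolute
semantics.

The statement that we have not proved is the unconditional strictness of the
hierarchy for arbitrary initialization. The hypothesis of
Theorem~\ref{thm:cond} is unproven; it implies that some polynomial-size
circuits have no polynomial-size equivalents of polylogarithmic depth. The
argument of Section~\ref{sec:tame} does not extend, because an initialization
that may break symmetry can simply store the parity of $\tau$.

By Theorem~\ref{thm:collapse}, any query in $\DynFO\setminus\DynCQ$ would
separate \DynCQ\ from \DynCQn. The complement of \Meet\ is a natural
candidate. A CQ-program for it would store $n$ subsets of $[n]$ in a fixed
polynomial number of bits such that, for every constant $K$, a constant number
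of stored bits certifies that $K$ given sets have empty intersection. Ruling
out such data structures would break the logarithmic barrier for explicit
static cell-probe lower bounds; see \cite{Ko} for an account of this barrier.

\end{document}
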